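\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{question}{Question}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\title[Counting graph manifold $L$-spaces]{Counting Graph Manifold $L$-spaces with First Homology of a Given Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For which $n$ are there only finitely many irreducible $L$-spaces with first homology of order $n$? We answer this question for graph manifolds: the number is finite exactly when $n$ is squarefree. For large squarefree $n$ we show that it lies between $n^{(\log n)/4}$ and $n^{60\log n}$. The case $n=1$ is due to Boileau and Boyer. The proof follows the length of the interval of $L$-space slopes through the JSJ decomposition.
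\end{abstract}

\maketitle

\section{Introduction}

An \emph{$L$-space} is a rational homology sphere $Y$ with $\dim \HFhat(Y;\Z_2)=|H_1(Y)|$. We call $|H_1(Y)|$ the \emph{determinant} of $Y$. Ozsv\'ath and Szab\'o conjectured that the only irreducible $L$-spaces of determinant one are $S^3$ and the Poincar\'e sphere. One may ask, for any $n$, whether there are finitely many irreducible $L$-spaces of determinant $n$. The prism manifolds give infinitely many with $n=4$, and Greene and Watson found infinitely many hyperbolic examples with $n=25$ \cite{GW}. Greene and Levine proved finiteness for the much smaller class of strong $L$-spaces, and pointed out that the general problem is open even for $n<4$ \cite{GL}.

By a \emph{graph manifold} we mean an irreducible 3-manifold all of whose JSJ pieces are Seifert fibered. Seifert fibered spaces are included. For these manifolds, Boileau and Boyer settled the case $n=1$ \cite{BB}.

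\begin{thm}\label{thm:BB}
The only graph manifold $L$-spaces of determinant one are $S^3$ and the Poincar\'e sphere, with either orientation.
\end{thm}

Eftekhary later showed that no irreducible toroidal homology sphere is an $L$-space \cite{Eft}. Hanselman, Rasmussen and Watson showed that an irreducible toroidal $L$-space has determinant at least five \cite{HRW}. It is also known how to decide whether a given graph manifold is an $L$-space \cite{BC,HRRW,SR}. These criteria do not by themselves limit the number of pieces, the Seifert invariants or the gluing maps that occur for a given determinant.

\bigbreak

In this paper we treat every determinant. Let $G(n)$ be the number of graph manifold $L$-spaces of determinant $n$, up to orientation preserving homeomorphism. Logarithms without a subscript are natural.

\begin{thm}\label{thm:main}
The number $G(n)$ is finite if and only if $n$ is squarefree. For all sufficiently large squarefree $n$,
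\[ n^{(\log n)/4}\ \le\ G(n)\ \le\ n^{60\log n}. \]
\end{thm}

Thus $\log G(n)$ has order exactly $(\log n)^2$ as $n$ runs through the squarefree numbers. We will see that only polynomially many of these manifolds are Seifert fibered. Our result does not cover manifolds with a hyperbolic piece, and we do not settle the question for all irreducible $L$-spaces.

Brieskorn showed that $E_8$ is the only rational surface singularity with trivial local divisor class group \cite{Bri}. Theorem \ref{thm:main} has the following consequence for larger class groups.

\begin{cor}\label{cor:sing}
There are finitely many topological types of rational surface singularities with local divisor class group of order $n$ if and only if $n$ is squarefree.
\end{cor}

The proof rests on the description of $L$-space slopes by Rasmussen and Rasmussen \cite{RR} and on the $L$-space gluing theorem \cite{HRRW,HRW}. The squarefree hypothesis forces the longitude on each side of every torus to be null-homologous. In Section \ref{sec:width} we show that the $L$-space slopes of such a side form an interval of length at most $1/g$, where $2g$ is the degree of the Alexander polynomial. In Section \ref{sec:admissible} we show that the sides are fibered, so that this length controls their Seifert invariants. In Section \ref{sec:growth} we show that the length, suitably normalized, decays exponentially with the number of JSJ pieces. On the other hand, two sides cannot glue to an $L$-space of small determinant if their intervals are too short. This gives the upper bound in Section \ref{sec:upper}. The examples needed for the rest of the theorem are constructed in Section \ref{sec:examples}.

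\section{Background}

All 3-manifolds are compact, connected and oriented. Homology has integer coefficients unless otherwise stated.

\subsection{Slopes and homology}\label{sec:slopes}

A \emph{slope} on a torus is a primitive class in first homology, up to sign. The slopes are the rational points of a circle, and intervals of slopes are understood in this circle. We write $\Delta(\alpha,\beta)=|\alpha\cdot\beta|$. Given a slope $h$, choose $c$ with $\Delta(c,h)=1$ and set $y(pc+qh)=q/p$. We call $y$ an \emph{integral coordinate with pole $h$}. Its integer values are the slopes at distance one from $h$, and
\begin{equation}\label{eq:dist}
|y(\alpha)-y(\beta)|=\frac{\Delta(\alpha,\beta)}{\Delta(\alpha,h)\,\Delta(\beta,h)}.
\end{equation}

Let $M$ be a rational homology solid torus. Its \emph{longitude} $\lambda_M$ is the slope that is torsion in $H_1(M)$. For a solid torus this is the slope bounding a disk. Let $d_M$ be the order of $\lambda_M$, and let $t_M$ be the order of the torsion subgroup of $H_1(M)$. By duality, a generator $\phi$ of $H^1(M)$ satisfies $|\phi(\alpha)|=d_M\Delta(\alpha,\lambda_M)$ for every slope $\alpha$. The Mayer--Vietoris sequence then gives
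\begin{equation}\label{eq:glue}
|H_1(M\cup M')|=d_Mt_M\,d_{M'}t_{M'}\,\Delta(\lambda_M,\lambda_{M'}),
\end{equation}
where an infinite group is given order zero. In particular, the Dehn filling $M(\alpha)$ has determinant
\[ w_M(\alpha):=d_Mt_M\,\Delta(\alpha,\lambda_M). \]

Any torus in a rational homology sphere splits it into two rational homology solid tori. Since $d_M$ divides $t_M$, Equation \eqref{eq:glue} shows that
\begin{equation}\label{eq:squarefree}
\text{if $|H_1(M\cup M')|$ is squarefree, then } d_M=d_{M'}=1.
\end{equation}
This is the only way in which the squarefree hypothesis will be used. The twisted $I$-bundle over the Klein bottle has $d=2$. Hence a rational homology sphere of squarefree determinant contains no Klein bottle.

\subsection{Intervals of $L$-space slopes}

Let $\LL(M)$ be the set of slopes $\alpha$ for which $M(\alpha)$ is an $L$-space, and let $\LL^\circ(M)$ be its interior. Note that $\lambda_M\notin\LL(M)$. The manifold $M$ is \emph{Floer simple} if $\LL(M)$ has more than one element.

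Write $H=H_1(M)$ and let $T$ be its torsion subgroup. The Turaev torsion of $M$ can be normalized as a series $\tau=\sum_{\eta\in H} a_\eta[\eta]$ with $a_0\neq0$ and with $a_\eta=0$ whenever $\phi(\eta)<0$. Let $\iota:H_1(\partial M)\to H$ be induced by inclusion, and put
\[ D=\{\eta-\eta' \mid a_\eta=0,\ a_{\eta'}\ne0,\ \phi(\eta)>\phi(\eta')\}\cap\operatorname{im}\iota . \]
The following is due to Rasmussen and Rasmussen \cite{RR}.

\begin{thm}\label{thm:RR}
Let $M$ be Floer simple. Then each $a_\eta$ is $0$ or $1$, and $a_\eta=1$ when $\phi(\eta)$ is large. If $D$ is empty, then $\LL(M)$ consists of all slopes except $\lambda_M$. Otherwise $\LL(M)$ is a closed interval whose endpoints are consecutive elements of the set of slopes of classes in $\iota^{-1}(D)$.
\end{thm}

We need two standard properties of $\tau$; see \cite{Tur}.
\begin{itemize}
\item[(T1)] We have $\sum a_\eta u^{\phi(\eta)}=A(u)/(1-u)$, where $A$ is the Alexander polynomial of $M$. It is symmetric, and if $M$ fibers over the circle it is the characteristic polynomial of the monodromy.
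\item[(T2)] Let $\chi:H\to S^1$ be a character that is nontrivial on $T$. Then $\sum a_\eta\chi(\eta)u^{\phi(\eta)}$ is a polynomial. Its value at $u=1$ is the Reidemeister torsion twisted by $\chi$, which is zero if $H_*(M;\C_\chi)\neq0$.
\end{itemize}

The gluing theorem was proved for graph manifolds in \cite{HRRW} and in general in \cite{HRW}.

\begin{thm}\label{thm:gluing}
Let $M$ and $M'$ be irreducible with incompressible torus boundary. Then $M\cup M'$ is an $L$-space if and only if every slope lies in $\LL^\circ(M)\cup\LL^\circ(M')$.
\end{thm}

In particular, if $M\cup M'$ is an $L$-space, then $\lambda_{M'}\in\LL^\circ(M)$ and $\lambda_M\in\LL^\circ(M')$, so both manifolds are Floer simple. We will often use the theorem to replace a submanifold by a solid torus.

\begin{lem}\label{lem:pinch}
Let $M$ be a solid torus, or an irreducible manifold with incompressible torus boundary. Let $W$ be any manifold with torus boundary. If $M\cup W$ is an $L$-space and $\gamma\notin\LL(M)$, then $W(\gamma)$ is an $L$-space.
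\end{lem}

\begin{proof}
If $M$ is a solid torus, then $\gamma=\lambda_M$ and $W(\gamma)=M\cup W$. Otherwise, the K\"unneth formula lets us discard the closed summands of $W$ and assume that $W$ is irreducible. If $W$ is a solid torus, then $\lambda_W\in\LL(M)$. Hence $\gamma\ne\lambda_W$, and $W(\gamma)$ is a lens space or $S^3$. If $W$ is not a solid torus, then $\gamma\in\LL^\circ(W)$ by Theorem \ref{thm:gluing}.
\end{proof}

\subsection{Seifert pieces}\label{sec:seifert}

Let $P$ be a planar surface with oriented boundary curves $c_0,\dots,c_m$, where $m\ge1$. Let $Q=P\times S^1$, with fiber $h$ and boundary tori $T_j=c_j\times S^1$. On $T_j$ we use the coordinate $y(pc_j+qh)=q/p$. Changing the product structure shifts these coordinates by integers whose sum is zero.

Filling the tori along slopes with finite coordinates $y_0,\dots,y_m$ gives a Seifert fibered space $S(y_0,\dots,y_m)$. It has positive first Betti number exactly when $\sum y_j=0$. Filling two of the tori along $h$ produces a nonseparating sphere.

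Seifert fibered $L$-spaces were classified by Lisca and Stipsicz \cite{LS}, using the results of Jankins and Neumann \cite{JN} and Naimi \cite{Nai} on horizontal foliations.

\begin{thm}\label{thm:LS}
Suppose that $\sum y_j\ne0$. Let $e_0=\sum\lfloor y_j\rfloor$, let $r_1\ge\dots\ge r_k$ be the nonzero fractional parts of the $y_j$, and assume $k\ge3$. Then $S(y_0,\dots,y_m)$ fails to be an $L$-space if and only if one of the following holds:
\begin{enumerate}
\item $2-k\le e_0\le-2$;
\item $e_0=-1$, and there are coprime integers $0<b<c$ with $r_1<b/c$, $r_2<(c-b)/c$, and $r_i<1/c$ for $i\ge3$;
\item condition $(2)$ holds for $(-y_0,\dots,-y_m)$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:seifert}
\begin{enumerate}
\item Let $r,s\in(0,1)$ be rational with $r+s\ne1$. Then there are rational numbers $y$ arbitrarily close to $-1$ for which $S(y,s,r)$ is not an $L$-space.
\item Let $W$ be Seifert fibered over the disk with at least two singular fibers. Then some slope at distance one from the fiber is not in $\LL^\circ(W)$.
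\end{enumerate}
\end{lem}

\begin{proof}
If $r+s<1$, choose $b/c$ strictly between $\max(r,s)$ and $1-\min(r,s)$. Then $y=-1+\epsilon$ satisfies condition (2) of Theorem \ref{thm:LS} for all small $\epsilon>0$. If $r+s>1$, then $y=-1-\epsilon$ satisfies condition (3) for the same reason. This proves (1).

For (2), normalize the coordinates of the singular fibers to lie in $(0,1)$. Suppose there are two, with coordinates $r$ and $s$. Then the slope $-1$ is not in $\LL^\circ(W)$, either by (1) or because $r+s=1$ and it is the longitude. If there are three or more, then the slopes $-2+\epsilon$ satisfy condition (1) of Theorem \ref{thm:LS}, so $-2\notin\LL^\circ(W)$.
\end{proof}

We say that $M$ is \emph{built on $Q$} if it is obtained by gluing rational homology solid tori $M_1,\dots,M_m$ to $T_1,\dots,T_m$. We call the $M_j$ the \emph{branches}, and write
\[ \lambda_j=\lambda_{M_j},\qquad y_j=y(\lambda_j),\qquad w_j=w_{M_j}(h). \]
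Suppose that no $\lambda_j$ equals $h$. We have $\sum c_j=0$ in $H_1(Q)$, and $M(h)$ is the connected sum of the $M_j(h)$. Therefore
\begin{equation}\label{eq:built}
y(\lambda_M)=-\sum_{j=1}^m y_j\qquad\text{and}\qquad w_M(h)=\prod_{j=1}^m w_j .
\end{equation}
If we glue one more branch $M_0$ to $T_0$, with $\lambda_0\ne h$, then \eqref{eq:dist}, \eqref{eq:glue} and \eqref{eq:built} show that the resulting closed manifold has determinant
\begin{equation}\label{eq:closed}
\Big|\sum_{j=0}^m y_j\Big|\,\prod_{j=0}^m w_j .
\end{equation}

\section{Proof of the Main Theorem}

\subsection{The length of the interval}\label{sec:width}

Let $x$ be an integral coordinate on $\partial M$ with pole $\lambda_M$. When $\LL(M)$ is a closed interval, we write $\ell(M)$ for its length in this coordinate. This does not depend on the choice of $x$.

For an $L$-space knot of genus $g$ in $S^3$, the length is $1/(2g-1)$ by \cite{OS}. The next lemma gives a similar bound when there is torsion in homology. Its last assertion is a case of the detection of distance one slopes studied by Boyer, Gordon and Hu \cite{BGH}.

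\begin{lem}\label{lem:width}
Let $M$ be Floer simple with $d_M=1$, and suppose its Alexander polynomial has degree $2g\ge2$. Then $\LL(M)$ is a closed interval with $\ell(M)\le1/g$. No slope at distance one from $\lambda_M$ lies in $\LL^\circ(M)$.
\end{lem}

\begin{proof}
Choose a class $\mu$ on $\partial M$ with $\phi(\mu)=1$. Then $H=\Z\mu\oplus T$ and $\operatorname{im}\iota=\Z\mu$. For $\eta\in T$, let $\nu(\eta)$ be the number of integers $k\ge0$ with $a_{k\mu+\eta}=0$. This is finite by Theorem \ref{thm:RR}. We claim that $\nu(\eta)=g$ for every $\eta$.

Let $\chi$ be a nontrivial character of $T$, extended to $H$ by $\chi(\mu)=1$. It is trivial on $\partial M$, so $H_*(\partial M;\C_\chi)\ne0$. The exact sequence of the pair and Poincar\'e duality then give $H_*(M;\C_\chi)\neq0$. Since $\sum_{\eta\in T}\chi(\eta)=0$, property (T2) says that
\[ \sum_{\eta\in T}\chi(\eta)\,\nu(\eta)=0. \]
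This holds for every nontrivial $\chi$, so $\nu$ is constant on $T$.

By (T1) and Theorem \ref{thm:RR}, the polynomial $A$ has nonzero constant term and $A(1)=|T|$. It is symmetric of degree $2g$, so
\[ \sum_{\eta\in T}\nu(\eta)=\lim_{u\to1}\frac{A(1)-A(u)}{1-u}=A'(1)=g\,|T|. \]
This proves the claim.

In particular there are $g$ integers $k$ with $k\ge0$ and $a_{k\mu}=0$. They are all positive because $a_0\neq0$, so the largest, say $\delta$, is at least $g$. Then $\delta\mu\in D$. Its preimages under $\iota$ are the classes $\delta\mu+i\lambda_M$ with $i\in\Z$, whose $x$-coordinates make up $\frac1\delta\Z$. By Theorem \ref{thm:RR}, $\LL(M)$ is a closed interval whose interior misses $\frac1\delta\Z$. Both assertions follow.
\end{proof}

\subsection{Admissible manifolds}\label{sec:admissible}

The following recursive definition describes the manifolds that we will find on either side of a JSJ torus.

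\begin{definition}
A rational homology solid torus $M$ is \emph{admissible} if it satisfies the following:
\begin{itemize}
\item $M$ is Floer simple and $d_M=1$;
\item $M$ is built on some $Q$ with $m\ge2$, and each branch $M_j$ is either admissible or a solid torus with $\Delta(\lambda_j,h)\ge2$.
\end{itemize}
\end{definition}

The decomposition is part of the data, and $h$ always denotes the fiber of $Q$. Any manifold satisfying the second condition is irreducible and has incompressible boundary.

\begin{prop}\label{prop:fibered}
Let $M$ be admissible. Then no branch has $\lambda_j=h$. The manifold $M$ fibers over the circle, and the fiber has connected boundary and genus $g\ge1$. Moreover
\[ 1\le\Delta(h,\lambda_M)\le12g, \]
and the conclusions of Lemma \ref{lem:width} hold for $M$.
\end{prop}

\begin{proof}
By induction, assume the proposition for the admissible branches.

Suppose that $\lambda_1=h$, so that $M_1$ is admissible. By Theorem \ref{thm:RR}, $\LL(M)$ contains an interval, so we can choose $\alpha\in\LL(M)$ with $\Delta(\alpha,h)\ge2$. For every admissible branch $M_j$ with $j\ne1$, the complement of $\LL(M_j)$ contains an interval. Choose $\gamma_j\notin\LL(M_j)$ with $\Delta(\gamma_j,h)\ge2$. In the $L$-space $M(\alpha)$, replace these branches one at a time by solid tori, filling along the $\gamma_j$. By Lemma \ref{lem:pinch} the result is an $L$-space $M_1\cup W$, where $W$ is Seifert fibered over the disk with $m\ge2$ singular fibers. No slope at distance one from $h=\lambda_1$ lies in $\LL^\circ(M_1)$. By Theorem \ref{thm:gluing} all such slopes lie in $\LL^\circ(W)$, which contradicts Lemma \ref{lem:seifert}(2).

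Thus $a_j:=\Delta(h,\lambda_j)\ge1$ for all $j$. By \eqref{eq:built}, $N:=\Delta(h,\lambda_M)\ge1$. The generator $\phi$ of $H^1(M)$ has $|\phi(h)|=N$. On $Q$ it is therefore represented by a fibration whose fiber is an $N$-fold cover of $P$. On $M_j$ it is $N/a_j$ times a generator, so it is represented by a fibration whose fiber consists of $N/a_j$ copies of the fiber of $M_j$. These fibrations agree on each $T_j$ up to isotopy, and hence they glue to a fibration of $M$. Its fiber is connected, and has connected boundary because $d_M=1$.

Let $g$ be the genus of the fiber of $M$ and $g_j$ that of $M_j$, with $g_j=0$ for a solid torus. Adding Euler characteristics gives
\[ 2g-1=N\Big(m-1+\sum_{j=1}^m\frac{2g_j-1}{a_j}\Big). \]
A solid torus contributes $-1/a_j\ge-1/2$ to the sum, and an admissible branch contributes a positive number. So the expression in parentheses is at least $1/6$, unless $m=2$ and both branches are solid tori with $a_j=2$. In that case $M$ would be the twisted $I$-bundle over the Klein bottle, which has $d=2$. We conclude that $g\ge1$ and $N\le12g$. By (T1), the Alexander polynomial has degree $2g$, so Lemma \ref{lem:width} applies.
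\end{proof}

For an admissible manifold $M$ we define
\[ \sigma(M)=t_M^2/\ell(M). \]
Proposition \ref{prop:fibered} gives $\sigma(M)\ge t_M^2\,g$, and hence
\begin{equation}\label{eq:sigma}
\sigma(M)\ge1\qquad\text{and}\qquad w_M(h)\le12\,\sigma(M).
\end{equation}

We will compare the intervals on different tori by means of a third coordinate. Let $h'\ne\lambda_M$ be any slope on $\partial M$, let $y$ be an integral coordinate with pole $h'$, and put $z=1/(y-y(\lambda_M))$. By \eqref{eq:dist}, $z$ is an affine function of $x$ with derivative $\pm\Delta(h',\lambda_M)^2$. Therefore
\begin{equation}\label{eq:zlength}
\text{$\LL(M)$ has length $w_M(h')^2/\sigma(M)$ in the coordinate $z$.}
\end{equation}

\begin{lem}\label{lem:transfer}
Let $W$ be built on $Q$. Suppose that each branch is admissible or a solid torus, that no branch has $\lambda_j=h$, and that $M_1$ is admissible.
\begin{enumerate}
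\item If $h\in\LL^\circ(W)$, then $h\in\LL^\circ(M_1)$.
\item If $W$ is admissible, then $\sigma(W)\ge\sigma(M_1)\prod_{j\ge2}w_j^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha\in\LL(W)$ with $\alpha\ne h$, and let $\gamma$ be the slope on $T_1$ with
\[ y(\gamma)=-y(\alpha)-\sum_{j\ge2}y_j. \]
If $\gamma\notin\LL(M_1)$, then repeated use of Lemma \ref{lem:pinch} shows that $S(y(\alpha),y(\gamma),y_2,\dots,y_m)$ is an $L$-space. This manifold has positive first Betti number, so in fact $\gamma\in\LL(M_1)$.

As $\alpha$ runs over a punctured neighborhood of $h$, so does $\gamma$. Since $\LL(M_1)$ is closed, this proves (1). By \eqref{eq:built} we have $y(\gamma)-y_1=-(y(\alpha)-y(\lambda_W))$, so the map $\alpha\mapsto\gamma$ is $z\mapsto-z$. Comparing lengths with \eqref{eq:zlength} gives $w_W(h)^2/\sigma(W)\le w_1^2/\sigma(M_1)$. By \eqref{eq:built} this is (2).
\end{proof}

\begin{lem}\label{lem:exceptional}
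An admissible manifold $M$ has at most one admissible branch $M_j$ for which $h\notin\LL^\circ(M_j)$.
\end{lem}

\begin{proof}
Suppose that $M_1$ is such a branch. Choose $\alpha\in\LL(M)$ with $\Delta(\alpha,h)\ge2$, and write $M(\alpha)=M_1\cup W$. Then $W$ is built on $Q$, with boundary $T_1$, and it is irreducible with incompressible boundary. Theorem \ref{thm:gluing} gives $h\in\LL^\circ(W)$. Now apply Lemma \ref{lem:transfer}(1) to each admissible branch of $W$.
\end{proof}

The next proposition says that short intervals force a large determinant.

\begin{prop}\label{prop:product}
Let $Y=Q\cup M_0\cup\dots\cup M_m$ be an $L$-space, where $m\ge1$. Suppose that $M_0$ and $M_1$ are admissible, that every other branch is admissible or a solid torus, and that no branch has $\lambda_j=h$. Then
\[ |H_1(Y)|^2\ge4\,\sigma(M_0)\,\sigma(M_1)\prod_{j\ge2}w_j^2 . \]
In particular, if $M$ and $M'$ are admissible and $M\cup M'$ is an $L$-space, then
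\begin{equation}\label{eq:two}
|H_1(M\cup M')|^2\ge4\,\sigma(M)\,\sigma(M').
\end{equation}
\end{prop}

\begin{proof}
Let $e=\sum_{j=0}^m y_j$, which is nonzero by \eqref{eq:closed}. For $i=0,1$, use the coordinate
\[ p_i=1+\frac{e}{y-y_i} \]
on $T_i$. By \eqref{eq:zlength}, $\LL(M_i)$ is a bounded closed interval $I_i$ in this coordinate, of length $|e|\,w_i^2/\sigma(M_i)$.

Let $\gamma_0$ and $\gamma_1$ be slopes with $p_1(\gamma_1)=1/p_0(\gamma_0)$. Then either both are equal to $h$, or
\[ y(\gamma_0)+y(\gamma_1)+\sum_{j\ge2}y_j=0. \]
In both cases, filling $Q$ along $\gamma_0,\gamma_1,\lambda_2,\dots,\lambda_m$ gives a manifold with positive first Betti number. By Lemma \ref{lem:pinch}, it follows that $\gamma_0\in\LL(M_0)$ or $\gamma_1\in\LL(M_1)$. In other words, $1/p\in I_1$ for every rational $p\notin I_0$.

Since $I_1$ is bounded, $I_0=[-s,s']$ with $s,s'>0$. Then $I_1$ contains $[-1/s,1/s']$, and so
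\[ \frac{e^2w_0^2w_1^2}{\sigma(M_0)\sigma(M_1)}\ge(s+s')\Big(\frac1s+\frac1{s'}\Big)\ge4 . \]
The proposition now follows from \eqref{eq:closed}. To obtain \eqref{eq:two}, take $Q=T^2\times I$ with $h$ any slope other than the two longitudes.
\end{proof}

\subsection{Growth with the number of pieces}\label{sec:growth}

The decomposition of an admissible manifold $M$ is recorded by a rooted tree. The root corresponds to $Q$, and its children are the roots of the trees of the admissible branches. Let $\kappa(M)$ be the number of vertices with at most one child. There are fewer vertices with two or more children than there are leaves, so the tree has at most $2\kappa(M)-1$ vertices.

Lemma \ref{lem:transfer}(2) sees only one branch through $\sigma$. It sees the others through the determinants $w_j$ of their fillings. We therefore bound both quantities in the same induction.

\begin{prop}\label{prop:growth}
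If $M$ is admissible, then
\[ \sigma(M)\ge2^{\kappa(M)-1}\qquad\text{and}\qquad w_M(\alpha)^2\ge2^{\kappa(M)}\quad\text{for all }\alpha\in\LL^\circ(M). \]
\end{prop}

\begin{proof}
Write $\kappa=\kappa(M)$, and write $\kappa_j=\kappa(M_j)$ for an admissible branch. If there are no admissible branches, then $\kappa=1$. In this case $\sigma(M)\ge1$ by \eqref{eq:sigma}, and $w_M(\alpha)\ge2$ by the last assertion of Lemma \ref{lem:width}.

Otherwise, assume the proposition for the admissible branches. By Lemma \ref{lem:exceptional}, we may number the branches so that $M_1$ is admissible and $h\in\LL^\circ(M_j)$ for every other admissible branch. Then $w_j^2\ge2^{\kappa_j}$ for these other admissible branches, and $w_j^2\ge4$ for the solid tori. If $M_1$ is the only admissible branch, then $\kappa=\kappa_1+1$ and there is at least one solid torus. If it is not, then $\kappa=\sum\kappa_j$. In either case
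\begin{equation}\label{eq:others}
\prod_{j\ge2}w_j^2\ge2^{\kappa-\kappa_1}.
\end{equation}
The bound on $\sigma(M)$ now follows from Lemma \ref{lem:transfer}(2). For the second bound, fix $\alpha\in\LL^\circ(M)$. We consider four cases.

\medbreak
{\bf Case 1: $\alpha=h$.} Lemma \ref{lem:transfer}(1) gives $h\in\LL^\circ(M_1)$, so $w_1^2\ge2^{\kappa_1}$. The bound follows from \eqref{eq:built} and \eqref{eq:others}.

\medbreak
{\bf Case 2: $\alpha\ne h$ and there is a second admissible branch $M_2$.} Apply Proposition \ref{prop:product} to $M(\alpha)$, with $M_1$ and $M_2$ as the two distinguished branches. The filling solid torus contributes a factor $\Delta(\alpha,h)^2\ge1$, so
\[ w_M(\alpha)^2\ge4\cdot2^{\kappa_1-1}\cdot2^{\kappa_2-1}\prod_{j\ge3}w_j^2\ge2^{\kappa}. \]

\medbreak
In the remaining cases $\alpha\ne h$ and $M_1$ is the only admissible branch. Then $\kappa=\kappa_1+1$, and $M(\alpha)=M_1\cup W$ with $W$ Seifert fibered over the disk.

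\medbreak
{\bf Case 3: $W$ has at least two singular fibers.} By Theorem \ref{thm:gluing}, $W$ is Floer simple and $\lambda_W\in\LL^\circ(M_1)$. If $d_W=1$, then $W$ is admissible, and \eqref{eq:sigma} and \eqref{eq:two} give $w_M(\alpha)^2\ge4\sigma(M_1)\ge2^{\kappa}$. If $d_W\ge2$, then \eqref{eq:glue} gives $w_M(\alpha)\ge4\,w_{M_1}(\lambda_W)$, and the bound follows from the inductive hypothesis.

\medbreak
{\bf Case 4: $W$ is a solid torus.} Then $m=2$ and $\Delta(\alpha,h)=1$. Choose the product structure on $Q$ so that $y(\alpha)=-1$ and $y_2=r\in(0,1)$. Then $M(\alpha)=M_1(\gamma)$, where $y(\gamma)=1-r$.

Let $s\in(0,1)$ be rational with $s\neq1-r$. Since $\alpha\in\LL^\circ(M)$, Lemma \ref{lem:seifert}(1) provides a slope in $\LL(M)$ whose coordinate $y$ is such that $S(y,s,r)$ is not an $L$-space. By Lemma \ref{lem:pinch}, the slope $s$ on $T_1$ must lie in $\LL(M_1)$. As $\LL(M_1)$ is closed, it contains the whole interval $0\le y\le1$.

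Let $\beta=c_1$ and $\beta'=c_1+h$ be the endpoints of this interval. They have distance one, so \eqref{eq:dist} gives
\[ \sigma(M_1)\le w_{M_1}(\beta)\,w_{M_1}(\beta'). \]
The class $\gamma$ is a combination of $\beta$ and $\beta'$ with positive integer coefficients. The longitude $\lambda_1$ lies outside the interval, so $\beta\cdot\lambda_1$ and $\beta'\cdot\lambda_1$ have the same sign. Hence
\[ w_M(\alpha)^2=w_{M_1}(\gamma)^2\ge\big(w_{M_1}(\beta)+w_{M_1}(\beta')\big)^2\ge4\sigma(M_1)\ge2^\kappa. \qedhere \]
\end{proof}

\subsection{Finiteness and the upper bound}\label{sec:upper}

Fix a squarefree integer $n$, and let $Y$ be a graph manifold $L$-space of determinant $n$. By Section \ref{sec:slopes}, $Y$ contains no Klein bottle, and it contains no nonseparating torus. So each Seifert piece of $Y$ has an orientable base of genus zero.

We record the singular fibers of a piece as an ordered list of pairs $(a_i,b_i)$, where $a_i\ge2$ is the multiplicity and $b_i\in(\Z/a_i)^\times$. For $X\ge1$, the number of such lists with $\prod a_i\le X$ is at most
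\begin{equation}\label{eq:lists}
X^3\sum_{k\ge0}\Big(\sum_{a\ge2}a\cdot a^{-3}\Big)^k\le3X^3.
\end{equation}

\medbreak
{\bf Seifert fibered spaces.} Suppose that $Y$ is Seifert fibered with $k$ singular fibers. If $k\le2$, then $Y$ is a lens space or $S^3$, and there are at most $n$ possibilities.

If $k=3$, remove one singular fiber, of multiplicity $a$, and write $Y=M(\alpha)$. The filling $M(h)$ is a connected sum of lens spaces, so $\LL(M)$ contains both $\alpha$ and $h$. By \eqref{eq:squarefree}, $M$ is admissible. Equation \eqref{eq:dist} and Proposition \ref{prop:fibered} give
\[ \frac{a}{\Delta(\alpha,\lambda_M)\,\Delta(h,\lambda_M)}\le\ell(M)\le\frac1g\le\frac{12}{\Delta(h,\lambda_M)}. \]
Hence $a\le12n$, and the same bound holds for the other two multiplicities.

If $k\ge4$, split $Y$ along a vertical torus with at least two singular fibers on each side. Both halves are admissible by \eqref{eq:squarefree} and Theorem \ref{thm:gluing}. By \eqref{eq:built}, \eqref{eq:sigma} and \eqref{eq:two}, the product of the multiplicities in each half is at most $3n^2$.

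For $k\ge3$, the product of all the multiplicities is therefore at most $1728n^4$. By \eqref{eq:closed}, the list of singular fibers and $n$ determine the Euler number up to sign. It follows from \eqref{eq:lists} that there are $O(n^{12})$ Seifert fibered possibilities for $Y$.

\medbreak
{\bf Manifolds with JSJ tori.} Now suppose that $Y$ has $K\ge2$ JSJ pieces. Call a component of $Y$ cut along one JSJ torus a \emph{side}. Every side is admissible. Indeed, it is Floer simple by Theorem \ref{thm:gluing}, and it has $d=1$ by \eqref{eq:squarefree}. It is built on the manifold $Q$ obtained by removing the singular fibers from the piece that contains its boundary. Here $m\ge2$, because a JSJ piece is not a solid torus or $T^2\times I$. Its branches are solid tori and smaller sides, which are admissible by induction.

Let $M$ and $M'$ be the two sides of any JSJ torus. Proposition \ref{prop:growth} and \eqref{eq:two} give $n^2\ge2^{\kappa(M)+\kappa(M')}$, so
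\begin{equation}\label{eq:K}
K\le2\kappa(M)+2\kappa(M')-2\le4\log_2n .
\end{equation}
Also, \eqref{eq:built}, \eqref{eq:sigma} and \eqref{eq:two} show that every side $M$ satisfies
\begin{equation}\label{eq:weights}
\Delta(h,\lambda_M)\le w_M(h)=\prod_j w_j\le3n^2 .
\end{equation}

The oriented manifold $M$ is determined by its branches, each with an oriented class $h$ on its boundary. To see this, note that two gluings of $M_j$ that agree on $h$ differ by a power of the Dehn twist along $h$. This twist extends over $Q$ as a twist along a vertical annulus from $T_j$ to $T_0$.

We now count the choices. By \eqref{eq:lists} and \eqref{eq:weights}, there are at most $81n^6$ choices for the solid torus branches of a side.

Next fix an admissible branch $M_j$, and count the possible classes $h$ on $\partial M_j$. The distance $a=\Delta(h,\lambda_j)$ lies between $1$ and $3n^2$, by Proposition \ref{prop:fibered} and \eqref{eq:weights}. Let $W$ be the complement of $M_j$ in $Y$. It is a side built on the same $Q$, so $\Delta(h,\lambda_W)\le3n^2$ by \eqref{eq:weights}. In an integral coordinate $x$ with pole $\lambda_j$, Equation \eqref{eq:dist} gives
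\[ |x(h)-x(\lambda_W)|\le3n^2/a. \]
The slope $\lambda_W$ lies in $\LL(M_j)$, an interval of length at most one that depends only on $M_j$. As $x(h)\in\frac1a\Z$, there are at most $a+6n^2+1\le10n^2$ values of $x(h)$ for each $a$. This leaves at most $60n^4$ choices for the oriented class $h$.

Finally, write $Y=M\cup M'$ for one JSJ torus. The gluing map is determined by the image of the oriented class $\lambda_{M'}$ in $\partial M$ and the preimage of the oriented class $\lambda_M$ in $\partial M'$, since these two classes are independent. The first is a class in $\LL(M)$ at distance at most $n$ from $\lambda_M$, and there are at most $\sum_{p=1}^n2(p+1)\le4n^2$ such classes. The same holds for the second. So there are at most $16n^4$ gluing maps.

There are at most $K4^K$ pairs of plane rooted trees with $K$ vertices in total. Hence the number of possibilities for $Y$ with $K$ pieces is at most
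\[ K4^K\,(81n^6)^K\,(60n^4)^{K-2}\,(16n^4)\le(4\cdot10^4\,n^{10})^K . \]
Summing over the range \eqref{eq:K} and adding the Seifert fibered spaces, we find that $G(n)$ is finite and that
\[ \log G(n)\le\frac{40}{\log2}(\log n)^2+O(\log n). \]
Since $40/\log2<60$, this proves the upper bound in Theorem \ref{thm:main}.

\subsection{Constructing $L$-spaces}\label{sec:examples}

First suppose that $n=d^2k$ with $d\ge2$. For each $c>k$ coprime to $k$, consider
\[ Y_c=S\Big(\frac1d,\ \frac{d-1}d,\ \frac kc-1\Big). \]
By \eqref{eq:closed} it has determinant $n$. In the notation of Theorem \ref{thm:LS}, it has $e_0=-1$ and $r_1+r_2\ge1$, so it is an $L$-space. The multiplicities of its singular fibers are $d$, $d$ and $c$. By the classification of Seifert fibered spaces, the $Y_c$ are irreducible and pairwise distinct. Hence $G(n)$ is infinite when $n$ is not squarefree.

\bigbreak

For the lower bound we use iterated cables. Recall that an $L$-space knot $K\subset S^3$ has $L$-space surgeries at all slopes at least $2g(K)-1$ \cite{OS}. By a theorem of Hedden, its $(p,q)$-cable is again an $L$-space knot when $q/p\ge2g(K)-1$ \cite{Hed}.

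Let $K_0$ be the right handed trefoil. Let $K_{i+1}$ be the $(2,q_i)$-cable of $K_i$, where $q_i$ is one of the $2\cdot6^i$ odd integers between $4\cdot6^i$ and $8\cdot6^i$. We have
\[ g(K_{i+1})=2g(K_i)+(q_i-1)/2. \]
By induction, $g(K_i)\le6^i$ and every $K_i$ is an $L$-space knot.

Given a large $n$, let $r$ be the largest integer with $20\cdot6^{r-1}\le n$, and let $Y$ be $n$-surgery on $K_r$. Since $n\ge2g(K_r)-1$, this is an $L$-space of determinant $n$. The surgery slope has distance $n-2q_{r-1}\ge3$ from the fiber of the outermost cable space. That cable space therefore becomes a Seifert piece over the disk with two singular fibers. On the boundary of the exterior of $K_i$, for $i<r$, the fiber on the inside has integer slope and the fiber on the outside has slope $q_i/2$. It follows that $Y$ is a graph manifold with exactly $r$ JSJ tori, which bound the exteriors of $K_0,\dots,K_{r-1}$.

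The exterior of $K_{r-1}$ determines the genera of $K_0,\dots,K_{r-1}$ through its JSJ decomposition, and so it determines $q_0,\dots,q_{r-2}$. It is one of the $2r$ sides of $Y$. Therefore
\[ G(n)\ge\frac1{2r}\prod_{i=0}^{r-2}2\cdot6^i\ge\frac{6^{(r-1)(r-2)/2}}{2r}. \]
As $r=\log n/\log6+O(1)$, we obtain
\[ \log G(n)\ge\frac{(\log n)^2}{2\log6}-O(\log n). \]
Since $2\log6<4$, this completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:sing}]
The topological type of a normal surface singularity is that of its oriented link, which is an irreducible graph manifold \cite{Neu}. N\'emethi proved that the singularity is rational if and only if the link is an $L$-space \cite{Nem}. In that case the local divisor class group is isomorphic to the first homology of the link \cite{Bri}. Finiteness for squarefree $n$ thus follows from Theorem \ref{thm:main}. If $n$ is not squarefree, each $Y_c$ has nonzero Euler number, so with one orientation it bounds a negative definite plumbing. It is then the link of a normal surface singularity, which is rational because $Y_c$ is an $L$-space.
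\end{proof}

\section{Future directions}

The two bounds in Theorem \ref{thm:main} have the same order of growth but different constants. The lower bound uses only surgeries on knots in $S^3$, and the upper bound treats the choices at different pieces as independent.

\begin{question}
Does $\log G(n)/(\log n)^2$ converge as $n\to\infty$ through squarefree numbers? If so, what is the limit?
\end{question}

The larger problem is to allow hyperbolic pieces. The infinite families mentioned in the introduction have determinants $4$ and $25$, which suggests that the same dichotomy holds in general.

\begin{conj}\label{conj}
There are finitely many irreducible $L$-spaces of determinant $n$ if and only if $n$ is squarefree.
\end{conj}

Theorem \ref{thm:main} proves the \emph{only if} direction, and the \emph{if} direction for graph manifolds. For $n=1$, Conjecture \ref{conj} is a weak form of the conjecture of Ozsv\'ath and Szab\'o. Part of our argument applies to any toroidal $L$-space, since neither \eqref{eq:squarefree} nor Lemma \ref{lem:width} uses a Seifert fibration. The missing step is an analogue of Proposition \ref{prop:fibered}. It would have to limit the hyperbolic pieces of a Floer simple manifold in terms of its genus and the length of its interval of $L$-space slopes.

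\end{document}
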